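\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathbb J}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\title[Global variational estimates for averages over tori]{Global two-parameter variational estimates for averages over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharp two-parameter variational estimates for averages over tori in $\R^3$ were recently obtained by Lee, Lee, Zhang, and Zhao when the two radii range over a fixed rectangle. We treat the whole region $0<s<c_0t$ and determine all admissible exponents, with no endpoint left open: for finite $r$, the global $r$-variation operator is bounded on $L^p$ if and only if $p>2$ and $r>\max\{2,p/2\}$. We also extend the local $L^p$--$L^q$ estimates, in their full range, to the union of all dyadic dilates of the rectangle. The main new ingredient is a L\'epingle inequality for product martingales with any number of parameters. It holds for all $r>2$ and controls the variation both over disjoint boxes and along increasing sequences.
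\end{abstract}

\maketitle

\section{Introduction}

L\'epingle \cite{Lep} proved that the $r$-variation of a martingale is bounded on $L^p$ when $r>2$ and $1<p<\infty$. Through the work of Pisier--Xu \cite{PX}, Bourgain \cite{Bou}, and Jones--Seeger--Wright \cite{JSW}, this inequality became the standard way to control a one-parameter family of averages across different scales.

No such tool has been available for several parameters. There are multi-parameter oscillation inequalities \cite{JRW,MSW,KLMP,HKL}, but in these the sequence of parameters is chosen before the point at which the averages are evaluated. Kosz, Langowski, Mirek, and Plewa \cite{KLMP} point out that a satisfactory theory of multi-parameter variation is missing even for martingales.

This gap limits what is known about averages over tori. For $0<s<t$, put
\[
\cA f(x,t,s):=\frac1{4\pi^2}\int_{[0,2\pi)^2}f\big(x-((t+s\cos\theta)\cos\phi,(t+s\cos\theta)\sin\phi,s\sin\theta)\big)\,d\theta\,d\phi .
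\]
Fix $0<c_0<1$, and let
\[
\J:=\{(t,s):0<s<c_0t\},\qquad \J_0:=[1,2]\times[2^{-3},2^{-2}].
\]
J.~Lee and S.~Lee \cite{LL} showed that $\sup_{\J}|\cA f|$ is bounded on $L^p(\R^3)$ exactly when $p>2$. Lee, Lee, Zhang, and Zhao \cite{LLZZ} introduced a two-parameter variation norm on $\J_0$ and found its $L^p$--$L^q$ bounds up to endpoints. In \cite[Section~1.5]{LLZZ} they leave three problems open: an estimate over all of $\J$, an estimate over the dyadic dilates of a fixed region, and a L\'epingle inequality for the rectangular variation. We solve all three.

\subsection{Two-parameter variation}
Let $u$ be a function on a set $D\subset\R_+^2$, where $\R_+=(0,\infty)$. For $Q=[t_1,t_2]\times[s_1,s_2]\subset D$, write
$u(Q):=u(t_2,s_2)-u(t_1,s_2)-u(t_2,s_1)+u(t_1,s_1)$. We define
\begin{equation}\label{def-V}
V_r(u;D):=\sup_{\{Q_i\}}\Big(\sum_i|u(Q_i)|^r\Big)^{\frac1r}
+\sup_{\{\mathbf z_i\}}\Big(\sum_i|u(\mathbf z_{i+1})-u(\mathbf z_i)|^r\Big)^{\frac1r}+\sup_D|u|,
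\end{equation}
with the usual change for $r=\infty$. Here $\{Q_i\}$ runs over finite families of rectangles in $D$ with disjoint interiors, and $\{\mathbf z_i\}$ over finite sequences in $D$ that are nondecreasing in both coordinates.

The norm $[u]_{r,2}$ of \cite{LLZZ} is the sum of the rectangular variation over product partitions of $\J_0$, the variations along two sides of $\J_0$, and the modulus of the value at a corner. By a theorem of Friz and Victoir \cite{FV} (see \cite[Sections~2.1--2.2]{LLZZ}),
\begin{equation}\label{compare}
[u]_{r,2}\lesssim V_r(u;\J_0)\lesssim[u]_{\tilde r,2},\qquad 1\le \tilde r<r<\infty .
\end{equation}
Thus \eqref{def-V} is at least as strong as the norm in \cite{LLZZ}, and it makes sense on any domain. We write $V_r(\cA f;D)(x):=V_r(\cA f(x,\cdot,\cdot);D)$. All estimates for $\cA$ are stated for Schwartz functions.

\subsection{\texorpdfstring{$L^p$ bounds}{Lp bounds}}
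Our main result is a complete description of the global estimates.

\begin{thm}\label{thm-global}
Let $1\le p,r\le\infty$. The estimate
\begin{equation}\label{main}
\|V_r(\cA f;\J)\|_{L^p(\R^3)}\le C\|f\|_{L^p(\R^3)}
\end{equation}
holds if and only if either $p>2$ and $r>\max\{2,p/2\}$, or $p=r=\infty$.
\end{thm}

The case $r=\infty$ is the maximal theorem of \cite{LL}. The range is the one found in \cite{JSW} for circular means in the plane, so the second parameter costs nothing. For $p>4$ it is smaller than the local range
\[
\frac1r<\min\Big\{\frac3p,\ \frac1p+\frac14,\ \frac12\Big\},\qquad 2<p<\infty,
\]
of \cite[Theorem~1.1]{LLZZ}, because the tori collapse to circles as $s/t\to0$.

\subsection{\texorpdfstring{$L^p$--$L^q$ bounds}{Lp--Lq bounds}}
When $s/t$ stays bounded below, the larger range survives. Let $\mathcal Q$ be the open quadrilateral with vertices $(0,0)$, $(\frac37,\frac17)$, $(\frac5{11},\frac2{11})$, $(\frac12,\frac12)$, together with the segment $\{(a,a):0\le a<\frac12\}$. Let $\mathfrak P(r)$ be the set of $(\frac1p,\frac1q)\in\mathcal Q$ for which
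\[
\frac1r<\min\Big\{\frac3q,\ \ \frac12-\frac3{2p}+\frac5{2q},\ \ 1-\frac2p+\frac1q,\ \ \frac14-\frac1{4p}+\frac5{4q},\ \ \frac12-\frac1{2p}+\frac1{2q}\Big\}.
\]
By \cite[Theorem~1.4]{LLZZ}, the operator $f\mapsto[\cA f]_{r,2}$ is bounded from $L^p$ to $L^q$ when $(\frac1p,\frac1q)\in\mathfrak P(r)$, and this is sharp up to endpoints.

\begin{thm}\label{thm-dilates}
Let $\Gamma:=\bigcup_{j\in\Z}2^j\J_0$. If $(1/p,1/q)\in\mathfrak P(r)$, then
\[
\big\|V_r\big(t^{\frac3p-\frac3q}\cA f;\Gamma\big)\big\|_{L^q(\R^3)}\le C\|f\|_{L^p(\R^3)}.
\]
\end{thm}

The power of $t$ is dictated by scaling. Since $\J_0\subset\Gamma$, Theorem~\ref{thm-dilates} contains the local estimate, and its range is again sharp up to endpoints. Its proof takes the local estimate as an input. The proofs of Theorems~\ref{thm-global} and \ref{thm-lep} do not use that estimate.

\subsection{A multi-parameter L\'epingle inequality}
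Let $u$ be a function on $\{0,1,2,\dots\}^k$, and set $u=0$ whenever some coordinate equals $-1$. A \emph{box} is a set $Q=\prod_{i=1}^k(a_i,b_i]$ with integers $-1\le a_i<b_i$. Let $u(Q)$ be the alternating sum of $u$ over the $2^k$ corners of $Q$, and define
\begin{equation}\label{def-norm}
[u]_r:=\sup\Big(\sum_i|u(Q_i)|^r\Big)^{1/r},
\end{equation}
where the supremum is over all finite families of pairwise disjoint boxes. This norm dominates $\sup|u|$. Changing one coordinate at a time shows that the $r$-variation of $u$ along any coordinatewise nondecreasing sequence is at most $k[u]_r$.

Let $\Omega=\Omega_1\times\dots\times\Omega_k$ be a product of probability spaces, each with a filtration, and let $\E^i_n$ be the $n$-th conditional expectation in the $i$-th variable. Put $\mathbf Ef(n_1,\dots,n_k):=\E^1_{n_1}\cdots\E^k_{n_k}f$.

\begin{thm}\label{thm-lep}
Let $k\ge1$, $1<p<\infty$, and $2<r<\infty$. Then
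\[
\big\|[\mathbf Ef]_r\big\|_{L^p(\Omega)}\le C_{k,p,r}\|f\|_{L^p(\Omega)}.
\]
\end{thm}

The boxes are allowed to depend on the point of $\Omega$. The condition $r>2$ is necessary already for $k=1$ \cite{Qian}. For $k\ge2$, even the jump inequality at $r=2$ fails; see Remark~\ref{rem-jump}.

\subsection{Further directions}
We do not decide the boundary cases of Theorem~\ref{thm-dilates}. Nor do we decide whether a restricted weak type estimate can replace \eqref{main} when $r=p/2>2$. Such an estimate is known for spherical means in dimensions at least three \cite{BORSS}. It would also be of interest to extend Theorem~\ref{thm-lep} to commuting filtrations that are not of product type.

\subsection{Key ingredients of the proofs}
\subsubsection*{Martingales with values in a variation space}
Theorem~\ref{thm-lep} does not follow by iterating the vector-valued inequality of \cite{PX}. That inequality requires finite martingale cotype, which spaces of functions of finite variation do not have. We show that the missing hypothesis can be replaced by a bound on the sum of the squared norms of the martingale differences, and this bound is available by induction on $k$.

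As the last parameter increases, we subdivide the first parameter axis wherever the variation becomes larger than a multiple of $\varepsilon$. Each subdivision is recorded by linear functionals that are large at that moment. Since these functionals then evolve as scalar martingales, they either stay large or consume quadratic variation. This bounds the number of subdivisions and leads to a self-improving inequality for the best constant.

\subsubsection*{Iterated circular means}
Let $\cC_\rho$ denote the normalized mean over circles of radius $\rho$ in the plane. With $U(\bar x;\rho,z):=\cC_\rho[f(\cdot,z)](\bar x)$, the definition of $\cA$ reads
\begin{equation}\label{factor}
\cA f(x,t,s)=\cC_s[U(\bar x;\cdot,\cdot)](t,x_3).
\end{equation}
This is the physical-space form of a device in \cite[Section~2.1]{LL}, where $(x_3,t)$ is treated as a spatial variable. We estimate the second circular mean in a mixed norm, using a transference argument in the manner of Herz and Rivi\`ere \cite{HR}. This handles all ratios $s/t$ at once, and what remains is a product of two heat semigroups, to which Theorem~\ref{thm-lep} applies.

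\subsection{Organization of the paper}
Section~\ref{sec-pre} collects elementary properties of the variation norm. Theorem~\ref{thm-lep} is proved in Section~\ref{sec-lep}. Section~\ref{sec-circ} contains the estimates for circular means, which are used in Section~\ref{sec-global} to prove the sufficient part of Theorem~\ref{thm-global}. We prove Theorem~\ref{thm-dilates} in Section~\ref{sec-dilates} and the necessary part of Theorem~\ref{thm-global} in Section~\ref{sec-nec}.

\subsection{Notation}
\begin{itemize}
\item Points of $\R^3$ are written $x=(\bar x,x_3)$. The operators $\bar D$ and $\bar\Delta$ act in $\bar x$, and $D_3$ and $\partial_3$ act in $x_3$.
\item $\chi_E$ is the characteristic function of $E$, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on the fixed exponents, dimensions, and cutoffs.
\item We fix a probability measure $\mu$ with smooth density supported in $(1,2)$ and set $\varphi(t):=\int\chi_{[1,2)}(yt)\,d\mu(y)$. Then $\varphi$ is smooth, supported in $[1/2,2]$, and $\sum_{j\in\Z}\varphi(2^{-j}t)=1$ for $t>0$.
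\item $\nu$ denotes an arbitrary $\sigma$-finite measure. For a function that also depends on the variable of $\nu$, variation norms are taken with that variable fixed.
\end{itemize}

\section{Variation norms and analytic preliminaries}\label{sec-pre}

Throughout this section, $1\le r<\infty$. We use \eqref{def-norm} on $T^k$, where $T:=\{0,\dots,N\}$, with the convention $[u]_r=|u|$ if $k=0$. We also use it for functions on $\R_+^k$. In that case we set $u=0$ whenever some coordinate is $\infty$, and boxes are sets $\prod[a_i,b_i)$ with $0<a_i<b_i\le\infty$. Equivalently, $[u]_r$ is the supremum of the discrete norms of $u$ over finite grids, each axis being listed in decreasing order.

\subsection{Elementary properties}

\begin{lem}\label{lem-basic}
The following hold.
\begin{enumerate}
\item[(a)] If $u=\sum_iu_i$ and at each point at most one $u_i$ is nonzero, then $[u]_r^r\le2^{k(r-1)}\sum_i[u_i]_r^r$.
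\item[(b)] If $R$ is a product of intervals, then $[\chi_Ru]_r\lesssim[u]_r$.
\item[(c)] For $u$ on $\R_+^2$ and $D\subset\R_+^2$, we have $V_r(u;D)\lesssim[u]_r$. Conversely, $[\chi_{\J_0}u]_r\lesssim V_r(u;\J_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from H\"older's inequality, because $u_i(Q)\neq0$ for at most $2^k$ indices $i$.

For (b), it suffices to treat the discrete case and $v=\chi_{\{m_1\ge c\}}u$. Let $Q=(a,b]\times B$. Then $v(Q)=u(Q)$ if $a\ge c$, and $v(Q)=0$ if $b<c$. If $a<c\le b$, then $v(Q)=u((-1,b]\times B)$. In a disjoint family, the boxes of this last kind have pairwise disjoint factors $B$. Hence $[v]_r^r\le2[u]_r^r$.

For (c), note that $|u(t,s)|=|u([t,\infty)\times[s,\infty))|$. For a nondecreasing sequence $(t_i,s_i)$, the difference $u(t_{i+1},s_{i+1})-u(t_i,s_i)$ is, up to signs, the sum of the increments of $u$ over $[t_i,t_{i+1})\times[s_{i+1},\infty)$ and $[t_i,\infty)\times[s_i,s_{i+1})$. Each of these two families is disjoint, and the first inequality follows.

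For the second, let $\tilde u$ be the composition of $u$ with the nearest-point projection onto $\J_0$. The increment of $\tilde u$ over a bounded box is an increment of $u$ over the projected rectangle. Over a box unbounded in one direction, it is such an increment plus an increment along the top or right side of $\J_0$, up to signs. At most one box in a disjoint family is unbounded in both directions. Thus $[\tilde u]_r\lesssim V_r(u;\J_0)$, and (b) applies.
\end{proof}

\subsection{An embedding lemma}
The next lemma is a version of the embeddings in \cite{JSW} and \cite[Section~2.3]{LLZZ}. It applies to arbitrary disjoint boxes and to one variable at a time.

\begin{lem}\label{lem-embed}
Let $u$ be a function on $\R_+^k$ that is $C^1$ in its first variable $t$. For every $M\ge1$,
\[
[u]_r^r\lesssim M\int_0^\infty\Big([u(t,\cdot)]_r^r+[M^{-1}t\partial_tu(t,\cdot)]_r^r\Big)\frac{dt}t .
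\]
The same holds for each of the other variables.
\end{lem}

\begin{proof}
Let $g\in C^1(\R_+)$, $g(\infty):=0$, and $0<a<b\le\infty$. We claim that
\[
|g(b)-g(a)|^r\lesssim M\int_a^b\big(|g|^r+|M^{-1}tg'|^r\big)\frac{dt}t .
\]
If $\log(b/a)\le1/M$, this is H\"older's inequality. Otherwise, bound $|g(a)|$, and $|g(b)|$ if $b<\infty$, by the Sobolev inequality on the subintervals of logarithmic length $1/M$ at the two ends of $[a,b]$.

Given disjoint boxes $I_i\times B_i$, apply the claim on $I_i$ to the increment of $u(t,\cdot)$ over $B_i$, and sum in $i$. For each $t$, the boxes $B_i$ with $t\in I_i$ are pairwise disjoint. This gives the lemma.
\end{proof}

\section{The multi-parameter L\'epingle inequality}\label{sec-lep}

A \emph{dyadic martingale} is a martingale $(F_n)_{n\in T}$ for the filtration $\cF_n$ generated by the first $n$ of $N$ independent random signs. Its differences $dF_n=F_n-F_{n-1}$, $n\ge1$, are $\cF_{n-1}$-measurable up to sign. In particular, any seminorm of $dF_n$ is $\cF_{n-1}$-measurable.

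Fix $2<q<r<\infty$ and $d\ge0$. Let $F$ be a dyadic martingale whose values are functions on $T^d$. We regard $F(m,n):=F_n(m)$ as a random function on $T^{d+1}$, and we put
\[
X(F):=\max_{n}[F_n]_q+\Big(\sum_{n\ge1}[dF_n]_q^2\Big)^{1/2}.
\]
Note that $X(F)$ involves only $d$-parameter norms, whereas $[F]_r$ is a $(d+1)$-parameter norm.

\subsection{Bounded martingales}

\begin{prop}\label{prop-bounded}
If $X(F)\le1$ everywhere, then $\E[F]_r^r\le C_{d,q,r}$.
\end{prop}

\begin{proof}
For fixed $N$, let $K_d$ be the supremum of $\E[F]_r^r$ over all such $F$. It is finite, and $K_0\lesssim1$ by L\'epingle's inequality. For $d\ge1$ and $0<\varepsilon<1$, we shall prove
\begin{equation}\label{recursion}
K_d\lesssim\varepsilon^{r-q}K_d+\varepsilon^{-q}K_{d-1},
\end{equation}
with a constant independent of $\varepsilon$ and $N$. Choosing $\varepsilon$ small then gives $K_d\lesssim K_{d-1}$, and the proposition follows by induction.

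Write $m=(m_1,m')$. For a function $u$ on $T^d$ and $I=(a,b]$ with $-1\le a\le b\le N$, set
\[
u^I(m):=u\big(\min\{\max\{m_1,a\},b\},m'\big)-u(a,m'),\qquad |u|_I:=[u^I]_q .
\]
The increment of $u^I$ over a box $Q$ is the increment of $u$ over $Q\cap\{m_1\in I\}$. Therefore
\begin{equation}\label{additive}
|u|_{(a,c]}\le|u|_{(a,b]}+|u|_{(b,c]},\qquad \sum_i|u|_{I_i}^q\le[u]_q^q\quad\text{for disjoint } I_i .
\end{equation}
Suppose that $I_i$ are intervals and $S_i\subset\{1,\dots,N\}$ are sets such that, for each $n$, the $I_i$ with $n\in S_i$ are pairwise disjoint. Since $q\ge2$, Minkowski's inequality and \eqref{additive} give
\begin{equation}\label{energy}
\sum_i\Big(\sum_{n\in S_i}|dF_n|_{I_i}^2\Big)^{q/2}\le\Big(\sum_n[dF_n]_q^2\Big)^{q/2}\le1 .
\end{equation}

\emph{Step 1: cells and tags.}
At each time $n$ we construct an $\cF_n$-measurable partition of $\{-1,0,\dots,N\}$ into integer intervals $[a,b]$, called \emph{cells}, such that
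\begin{equation}\label{cell}
|F_n|_{(a,b]}\le3\varepsilon .
\end{equation}
Before time $0$ there is the single cell $[-1,N]$. At time $n$, an existing cell is kept if it satisfies \eqref{cell}. Otherwise it is split as follows. Put $a_0=a$, and let $a_{i+1}$ be the least $c\in(a_i,b]$ with $|F_n|_{(a_i,c]}>\varepsilon$, as long as there is one. This produces $a_1<\dots<a_L$ with $L\ge1$. The new cells are $[a_{i-1},a_i-1]$ for $1\le i\le L$, and $[a_L,b]$. They satisfy \eqref{cell} with $\varepsilon$ in place of $3\varepsilon$.

Each split also creates \emph{tags}, which are intervals $I\subset(a,b]$ with $|F_n|_I>\varepsilon$.
\begin{itemize}
\item If $L\ge2$, we create the $L$ \emph{temporary} tags $(a_{i-1},a_i]$. The $i$-th one is attached to the cell $[a_{i-1},a_i-1]$ and is removed when that cell is split.
\item If $L=1$, then \eqref{additive} and the failure of \eqref{cell} give $|F_n|_{(a_1-1,a_1]}>\varepsilon$. We create the \emph{permanent} tag $(a_1-1,a_1]$, which is never removed.
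\end{itemize}
A tag is \emph{live} at time $n$ if it has been created and not removed once the splits at time $n$ are complete.

At each time, the live tags are pairwise disjoint. Indeed, a temporary tag attached to a cell $[a',b']$ equals $(a',b'+1]$. A permanent tag consists of the left endpoint of a cell, and left endpoints remain left endpoints. So when $[a,b]$ is split, the set $(a,b]$ meets no existing tag except possibly the one being removed.

Let $W$ be the number of tags live at time $N$. Let $\ell_1$ and $\ell_2$ be the numbers of splits with $L=1$ and $L\ge2$, and let $W_2\ge2\ell_2$ be the number of temporary tags created. Each split removes at most one tag. Hence $W\ge \ell_1+W_2-(\ell_1+\ell_2)\ge W_2/2$, and clearly $W\ge\ell_1$. The total number of cells that ever occur is therefore
\begin{equation}\label{count}
1+2\ell_1+W_2+\ell_2\le1+5W .
\end{equation}

\emph{Step 2: the expected number of tags.}
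Number the tags $I_1,I_2,\dots$ in order of creation, and from left to right at equal times. When $I_i$ is created, at time $n_i$, choose an $\cF_{n_i}$-measurable linear functional $\Lambda_i$ with
\[
|\Lambda_iF_{n_i}|>\varepsilon,\qquad |\Lambda_iu|\le|u|_{I_i}\quad\text{for all } u .
\]
Let $S_i$ be the set of $n\in\{1,\dots,N\}$ such that the $i$-th tag is live at time $n-1$; it is empty if that tag is never created. Then
\[
Z_i:=\sum_{n\in S_i}\Lambda_i\,dF_n
\]
is a sum of scalar martingale differences. By Burkholder's square function inequality and \eqref{energy}, we have $\sum_i\E|Z_i|^q\lesssim1$.

If the $i$-th tag is live at time $N$, then $\Lambda_iF_{n_i}=\Lambda_iF_N-Z_i$, so $\varepsilon<|F_N|_{I_i}+|Z_i|$. These tags are disjoint, and \eqref{additive} gives
\[
\varepsilon^q\,\E W\lesssim\E[F_N]_q^q+\sum_i\E|Z_i|^q\lesssim1 .
\]
By \eqref{count}, the expected number of cells is $O(\varepsilon^{-q})$.

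\emph{Step 3: blocks.}
Consider a cell $[a,b]$ that is present at the times $\tau\le n<\sigma$, where $\sigma=N+1$ if it is never split. Write $I=(a,b]$. Put $\tau_0=\tau$, and let $\tau_{i+1}$ be the least $n>\tau_i$ with
\[
\sum_{\tau_i<l\le n}|dF_l|_I^2>\varepsilon^2,
\]
or $N+1$ if there is no such $n$. For each $i$ with $\tau_i<\sigma$, we call
\[
R=\{(m,n)\in T^{d+1}:a\le m_1\le b,\ \tau_i\le n<\min\{\tau_{i+1},\sigma\}\}
\]
a \emph{block}. The blocks of all the cells partition $T^{d+1}$.

To each block with $i\ge1$, associate the interval $I$ and the set of times $(\tau_{i-1},\tau_i]$. The cell is present at all these times, so \eqref{energy} applies and shows that there are at most $\varepsilon^{-q}$ such blocks. With Step 2, the expected number of blocks is $O(\varepsilon^{-q})$.

For a block $R$ as above, put $\vartheta:=\min\{\tau_{i+1}-1,\sigma\}$. This is a stopping time, because $|dF_l|_I$ is $\cF_{l-1}$-measurable. For $l\in T$, define
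\[
G^R_l:=(F_{\min\{\tau_i+l,\vartheta\}})^I,\qquad H^R_l:=F_{\min\{\tau_i+l,N\}}(a,\cdot).
\]
Conditionally on $\cF_{\tau_i}$, these are dyadic martingales with values in the functions on $T^d$ and $T^{d-1}$, respectively. Since $[u(a,\cdot)]_q\le[u]_q$, we have $X(H^R)\le1$. The square function of $G^R$ is at most $\varepsilon$ by the choice of $\tau_{i+1}$. Also $[G^R_l]_q\le4\varepsilon$, since \eqref{cell} holds before time $\sigma$ and the step at time $\sigma$, if it is taken, has size at most $\varepsilon$. Thus $X(G^R)\le5\varepsilon$.

On $R$ we have $F(m,n)=G^R_{n-\tau_i}(m)+H^R_{n-\tau_i}(m')$. Lemma~\ref{lem-basic} (a) and (b) therefore give
\[
[F]_r^r\lesssim\sum_R[\chi_RF]_r^r\lesssim\sum_R\big([G^R]_r^r+[H^R]_r^r\big).
\]
Number the blocks in order of their starting times, and condition each term on the $\sigma$-algebra at its starting time. We obtain
\[
\E[F]_r^r\lesssim\big((5\varepsilon)^rK_d+K_{d-1}\big)\,\E\,\#\{R\},
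\]
which proves \eqref{recursion}.
\end{proof}

\subsection{A weighted estimate}
We remove the boundedness assumption by two classical arguments, an atomic decomposition and a summation by parts; see \cite{Gar}. For one-parameter weighted L\'epingle inequalities, see \cite{ZK}.

\begin{prop}\label{prop-weight}
Let $w\ge0$ and $w^*:=\max_n\E(w|\cF_n)$. Then every $F$ as above satisfies $\E([F]_r\,w)\lesssim\E(X(F)\,w^*)$.
\end{prop}

\begin{proof}
Let $F^\tau$ denote $F$ stopped at $\tau$. First take $w=1$. The process
\[
Y_n:=\max_{l\le n}[F_l]_q+\Big(\sum_{1\le l\le\min\{n+1,N\}}[dF_l]_q^2\Big)^{1/2}
\]
is adapted and nondecreasing, with $Y_N=X(F)$ and $[F_{n+1}]_q\le Y_n$. Let $\tau_j:=\inf\{n:Y_n>2^j\}$. Then $F=F^0+\sum_{j\in\Z}(F^{\tau_{j+1}}-F^{\tau_j})$, and $[F^0]_r\le X(F)$. The $j$-th term has $X\lesssim2^j$ everywhere, and it vanishes unless $\tau_j<\infty$, that is, unless $X(F)>2^j$. Applying Proposition~\ref{prop-bounded} conditionally on $\cF_{\tau_j}$, we get
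\begin{equation}\label{L1}
\E[F]_r\lesssim\E X(F)+\sum_j2^j\,\mathbb P(X(F)>2^j)\lesssim\E X(F).
\end{equation}

For general $w$, put $A_n:=[F^n]_r$, with $F^{-1}:=0$. This process is adapted and nondecreasing, and $A_N-A_{n-1}\le[F-F^{n-1}]_r$. Conditionally on $\cF_n$, the process $F-F^{n-1}$ is a dyadic martingale starting at time $n$, with $X\le2X(F)$. By \eqref{L1},
\[
\E(A_N-A_{n-1}|\cF_n)\lesssim\E(X(F)|\cF_n).
\]
Let $w_n^*:=\max_{l\le n}\E(w|\cF_l)$ and $w^*_{-1}:=0$. Then
\begin{align*}
\E(A_Nw)&\le\sum_n\E\big((A_n-A_{n-1})w_n^*\big)\\
&=\sum_n\E\big((w_n^*-w_{n-1}^*)(A_N-A_{n-1})\big)\lesssim\E(w^*X(F)).\qedhere
\end{align*}
\end{proof}

\subsection{Induction on the number of parameters}
We prove a vector-valued statement that contains Theorem~\ref{thm-lep}. Let $\X=L^{p_1}(\nu;\ell^2)$ with $1<p_1<\infty$. This class of UMD lattices is closed under duality and under $\X\mapsto\X(\ell^2)$. For $1<p<\infty$ and the dyadic filtration, we use the following lattice inequalities \cite{Bou84,RdF}:
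\begin{equation}\label{lattice}
\Big\|\max_n|\E_ng|\Big\|_{L^p(\X)}+\Big\|\Big(\sum_n|\E_ng-\E_{n-1}g|^2\Big)^{1/2}\Big\|_{L^p(\X)}\lesssim\|g\|_{L^p(\X)} .
\end{equation}

\begin{thm}\label{thm-lep-vector}
For $1<p<\infty$ and $2<r<\infty$, we have $\|[\mathbf Ef]_r\|_{L^p(\Omega;\X)}\lesssim\|f\|_{L^p(\Omega;\X)}$.
\end{thm}

\begin{proof}
By monotone convergence we may restrict the parameters to $T^k$, provided the constant does not depend on $N$. Suppose first that all the filtrations are dyadic. We argue by induction on $k$, the case $k=0$ being trivial.

Choose $2<q<r$, put $d=k-1$, and let $F_n:=\mathbf Ef(\cdot,n)$. With all other variables fixed, $F$ is a dyadic martingale on $\Omega_k$. Proposition~\ref{prop-weight}, duality, and the maximal inequality \eqref{lattice} in the dual of $L^p(\X)$ give
\[
\|[\mathbf Ef]_r\|_{L^p(\X)}\lesssim\|X(F)\|_{L^p(\X)} .
\]
By convexity, $[F_n]_q\le\E^k_n[F_N]_q$. So \eqref{lattice} and the induction hypothesis, with exponent $q$, bound the first term of $X(F)$. Next, $dF_n$ is the $d$-parameter martingale generated by $(\E^k_n-\E^k_{n-1})f$. The induction hypothesis in $\X(\ell^2)$ and \eqref{lattice} give
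\[
\Big\|\Big(\sum_n[dF_n]_q^2\Big)^{1/2}\Big\|_{L^p(\X)}\lesssim\Big\|\Big(\sum_n|(\E^k_n-\E^k_{n-1})f|^2\Big)^{1/2}\Big\|_{L^p(\X)}\lesssim\|f\|_{L^p(\X)} .
\]

Now consider general filtrations. For fixed $N$, both sides are continuous in $f$, so we may take $f$ to be a finite sum of tensor products. Approximating the finitely many conditional expectations involved, we may assume that all $\sigma$-algebras are finite. Both sides then depend continuously on the masses of the atoms, so we may assume that all conditional probabilities are dyadic rationals. Each step of each filtration can now be generated by a finite string of random signs. This realizes $\mathbf Ef$ as the restriction of a dyadic product martingale to a subgrid, and restriction does not increase $[\,\cdot\,]_r$.
\end{proof}

\begin{remark}\label{rem-jump}
Let $\mathcal N_\lambda$ be the largest number of disjoint boxes with increments exceeding $\lambda$. For $k=2$, there is no uniform bound $\|\lambda\mathcal N_\lambda^{1/2}\|_p\lesssim\|f\|_p$. To see this, take the product of a finite martingale $g$ and an independent Brownian motion $B$ on $[0,1]$, a limit of discrete examples. Almost surely, $B$ has at least $c\eta^{-2}$ disjoint increments exceeding $\eta$ for all small $\eta$. Use this with $\eta=\lambda/|g(I)|$ for each interval $I$ in a disjoint family. It follows that $\liminf_{\lambda\to0}\lambda^2\mathcal N_\lambda\ge c[g]_2^2$. By Fatou's lemma, the bound would imply L\'epingle's inequality for $r=2$, which is false \cite{Qian}.
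\end{remark}

\subsection{Products of heat semigroups}
Let $\Delta_i$ be the Laplacian in the $i$-th factor of $\R^n=\R^{n_1}\times\dots\times\R^{n_k}$, and let $\mathbf Hf(x,\mathbf t):=e^{t_1^2\Delta_1}\cdots e^{t_k^2\Delta_k}f(x)$ for $\mathbf t\in\R_+^k$.

\begin{cor}\label{cor-heat}
For $1<p,p_1<\infty$ and $2<r<\infty$,
\[
\|[\mathbf Hf]_r\|_{L^p(\R^n;L^{p_1}(\nu))}\lesssim\|f\|_{L^p(\R^n;L^{p_1}(\nu))}.
\]
\end{cor}

\begin{proof}
We use Rota's dilation \cite{Rota}. Restrict $\mathbf t$ to a finite grid, and choose $\Theta$ larger than every $t_i^2$. Let $B=(B^1,\dots,B^k)$ consist of independent Brownian motions with generators $\Delta_i$. For fixed $x$, condition $f(x+B_\Theta)$ on the path of each $B^i$ up to time $\Theta-t_i^2/2$. This gives the product martingale
\[
Y_x(\mathbf t)=\mathbf Hf\Big(x+\big(B^i_{\Theta-t_i^2/2}\big)_{i=1}^k,\ \mathbf t/\sqrt2\Big),
\]
in which each $t_i$ runs in decreasing order. The semigroup property shows that $\mathbf Hf(x,\mathbf t)=\E\,Y_{x-B_\Theta}(\mathbf t)$. By Minkowski's inequality, translation invariance, and Theorem~\ref{thm-lep-vector},
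\begin{align*}
\|[\mathbf Hf]_r\|_{L^p(L^{p_1})}^p&\le\int\E\,\|[Y_x]_r\|_{L^{p_1}}^p\,dx\\
&\lesssim\int\E\,\|f(x+B_\Theta)\|_{L^{p_1}}^p\,dx=\|f\|_{L^p(L^{p_1})}^p .\qedhere
\end{align*}
\end{proof}

\section{Square function and mixed-norm estimates for circular means}\label{sec-circ}

In this section and the next, we assume that
\begin{equation}\label{range}
2<r\le p<2r<\infty .
\end{equation}
Recall that $\cC_s=J_0(s|D|)$, where $J_0$ is the Bessel function. For $b\in\Z$, put $M_b:=\max\{1,2^b\}$ and
\[
\kappa_b^0(y):=\big(J_0(y)-e^{-y^2}\big)\varphi(2^{-b}y),\qquad \kappa_b^1(y):=M_b^{-1}y\,(\kappa_b^0)'(y).
\]
Then
\begin{equation}\label{split}
\cC_s=e^{s^2\Delta}+\sum_{b\in\Z}\kappa_b^0(s|D|).
\end{equation}

\subsection{Frequency-localized estimates}
The following lemma is a vector-valued form of the estimates behind the circular variation theorem of \cite{JSW}.

\begin{lem}\label{lem-freq}
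There is $\delta>0$ such that, for $n\in\{1,2\}$, $\alpha\in\{0,1\}$, and $b\in\Z$,
\[
\|\kappa_b^\alpha(s|D|)h\|_{L^p(\R^n;L^r(\nu\times\frac{ds}s))}\lesssim2^{-\delta|b|}M_b^{-1/r}\|h\|_{L^p(\R^n;L^r(\nu))}.
\]
\end{lem}

\begin{proof}
Let $n=2$, and let $A(p,r)$ be the norm of the operator in question. Suppose first that $b\ge1$. By the asymptotics of $J_0$,
\begin{equation}\label{bessel}
\kappa_b^\alpha(y)=2^{-b/2}\sum_\pm e^{\pm iy}a_\pm(2^{-b}y),
\end{equation}
where $a_\pm$ are supported in $[1/2,2]$ and have derivatives bounded uniformly in $b$. We claim that, for every small $\epsilon>0$,
\begin{equation}\label{four}
A(2,2)\lesssim2^{-b/2},\qquad A(\infty,\infty)\lesssim1,\qquad A(4,2)+A(4,4)\lesssim2^{-b/2+\epsilon b}.
\end{equation}

The first bound is Plancherel's theorem. For the second, let $\varsigma$ be the normalized measure on the unit circle. The radial derivative $\xi\cdot\nabla\widehat\varsigma(\xi)$ is a combination of the functions $\xi_i\,\widehat{x_i\varsigma}(\xi)$. Hence $\kappa_b^\alpha(|\xi|)$ is the Fourier transform of a finite sum of convolutions of finite measures with $L^1$ functions, all of uniformly bounded norm.

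For $A(4,4)$, we use the local smoothing estimate of Guth, Wang, and Zhang \cite{GWZ}:
\[
\|e^{\pm is|D|}h\|_{L^4(\R^2\times[1,2])}\lesssim2^{\epsilon b}\|h\|_4
\]
if $\widehat h$ is supported where $|\xi|\approx2^b$. Together with \eqref{bessel}, it gives the required bound for $s\in[1,2]$. We rescale to the other dyadic intervals and sum the fourth powers, using $\sum_j\|\varphi(2^{-j}|D|)h\|_4^4\lesssim\|h\|_4^4$. The measure $\nu$ is handled by Fubini's theorem.

For $A(4,2)$, let $G_mh:=(\int_0^\infty|m(s|D|)h|^2\frac{ds}s)^{1/2}$. Carbery \cite{Car} proved that $G_{m_\epsilon}$ is bounded on $L^4(\R^2)$ for $m_\epsilon(y)=y^2(1-y^2)_+^{\epsilon-1/2}$, $\epsilon>0$. We compare square functions as Kaneko and Sunouchi \cite{KS} do. With $\widetilde m(\lambda):=\int_0^\infty m(y)y^{-i\lambda}\frac{dy}y$, Plancherel's theorem gives
\[
G_mh(x)^2=\frac1{2\pi}\int_\R|\widetilde m(\lambda)|^2\,\big||D|^{i\lambda}h(x)\big|^2\,d\lambda .
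\]
The function $\widetilde m_\epsilon(\lambda)=\frac12\mathrm B(1-\frac{i\lambda}2,\frac12+\epsilon)$, where $\mathrm B$ is the beta function, has modulus comparable to $(1+|\lambda|)^{-1/2-\epsilon}$. By \eqref{bessel} and van der Corput's lemma, the transform of $\kappa_b^\alpha$ is $O(2^{-b})$ when $|\lambda|\approx2^b$, and $O(2^{-b/2}(2^b+|\lambda|)^{-1})$ otherwise. Hence $G_{\kappa_b^\alpha}h\lesssim2^{-b/2+\epsilon b}G_{m_\epsilon}h$ pointwise. The Marcinkiewicz--Zygmund theorem extends the resulting $L^4$ bound to $L^2(\nu)$-valued functions. This proves \eqref{four}.

At $(1/p,1/r)=(0,0)$, $(\frac14,\frac12)$, and $(\frac12,\frac12)$, the bounds \eqref{four} are at most $2^{-b/r+\epsilon b}$. At $(\frac14,\frac14)$ there is an additional factor $2^{-b/4}$. Any point satisfying \eqref{range} is a convex combination of these four points in which the last one has positive weight. Interpolation proves the lemma for $b\ge1$.

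If $b\le0$, then $2^{-2b}\kappa_b^\alpha(2^b\cdot)$ is supported in $[1/2,2]$ and has uniformly bounded derivatives. The same arguments give the bound $O(2^{2b})$ at the first three points, and we interpolate again.

Finally, let $n=1$. Apply the two-dimensional estimate to $h_L(y):=\eta(y_1/L)h(y_2)$, where $\eta\ne0$ is a Schwartz function. As $L\to\infty$,
\[
\kappa_b^\alpha(s|D|)h_L(Ly_1,y_2)\to\eta(y_1)\,\kappa_b^\alpha(s|D|)h(y_2).
\]
Fatou's lemma completes the proof.
\end{proof}

\subsection{Variation estimates in a mixed norm}
We write $[\cC h(y)]_r$ for the norm of $s\mapsto\cC_sh(y)$ on $\R_+$.

\begin{prop}\label{prop-mixed}
For every sequence of Schwartz functions $h_j$ on $\R^2$,
\[
\Big\|\Big(\sum_j\int_\R[\cC h_j(\rho,z)]_r^r\,d\rho\Big)^{1/r}\Big\|_{L^p_z(\R)}
\lesssim\Big\|\Big(\sum_j\int_\R|h_j(\rho,z)|^r\,d\rho\Big)^{1/r}\Big\|_{L^p_z(\R)} .
\]
\end{prop}

\begin{proof}
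We first note that
\begin{equation}\label{vector-circ}
\|[\cC h]_r\|_{L^p(\R^2;L^r(\nu))}\lesssim\|h\|_{L^p(\R^2;L^r(\nu))}.
\end{equation}
Indeed, the first term in \eqref{split} is covered by Corollary~\ref{cor-heat} with $k=1$. By Lemma~\ref{lem-embed} with $M=M_b$ and Lemma~\ref{lem-freq}, the $b$-th term contributes $O(2^{-\delta|b|})$ times the right-hand side.

Now restrict the radii to $s\le S$, and let $\mathrm I_S$ and $\mathrm{II}$ be the two sides of the asserted inequality. Let $0\le\eta_L\le1$ be smooth, equal to $1$ on $[-L-S,L+S]$, and supported in $[-L-S-1,L+S+1]$. Take $\nu$ to be the product of Lebesgue measure in $y\in\R$ and counting measure in $j$. Apply \eqref{vector-circ} to
\[
h(\rho,z;y,j):=\eta_L(\rho)\,h_j(\rho+y,z).
\]
For $|\rho|\le L$ and $s\le S$, we have $\cC_sh(\rho,z;y,j)=\cC_sh_j(\rho+y,z)$. Since integration in $y$ is translation invariant, we obtain $2L\,\mathrm I_S^p\lesssim2(L+S+1)\,\mathrm{II}^p$. Let $L\to\infty$, and then let $S\to\infty$.
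\end{proof}

\section{Global \texorpdfstring{$L^p$}{Lp} bounds}\label{sec-global}

We prove the sufficient part of Theorem~\ref{thm-global}. The case $p=r=\infty$ is trivial. Since $V_r$ is nonincreasing in $r$, the range $r>p>2$ follows from the case $r=p$. We may therefore assume \eqref{range}. By Lemma~\ref{lem-basic} (c), it suffices to extend $\cA f(x,\cdot,\cdot)$ from $\J$ to a function $u(x,\cdot,\cdot)$ on $\R_+^2$ with $\|[u]_r\|_p\lesssim\|f\|_p$.

\subsection{Decomposition of the averages}
Choose $\psi\in C_c^\infty(\R_+)$ equal to $1$ on $[(1-c_0)/2,4]$. For $j,a\in\Z$, define
\begin{align*}
U_{j,a}(\bar x;\rho,z)&:=\psi(2^{-j}\rho)\,\kappa_a^0(\rho|\bar D|)f(\bar x,z),\\
U_{j,*}(\bar x;\rho,z)&:=\psi(2^{-j}\rho)\big(e^{\rho^2\bar\Delta}-e^{4^j\bar\Delta}\big)f(\bar x,z),
\end{align*}
extended by zero to $\rho\le0$. If $(t,s)\in\J$ and $\varphi(2^{-j}t)\ne0$, then $\psi(2^{-j}\rho)=1$ whenever $|\rho-t|\le s$. On a function of $z$ alone, $\cC_s$ acts as $J_0(s|D_3|)$. Hence \eqref{factor} and \eqref{split} show that, on $\J$,
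\begin{equation}\label{decomp}
\cA f=u^{\mathrm{low}}+\sum_{a\in\Z\cup\{*\}}u_a,
\end{equation}
where
\begin{align*}
u^{\mathrm{low}}(x,t,s)&:=\sum_j\varphi(2^{-j}t)\,J_0(s|D_3|)e^{4^j\bar\Delta}f(x),\\
u_a(x,t,s)&:=\sum_j\varphi(2^{-j}t)\,\cC_s[U_{j,a}(\bar x;\cdot,\cdot)](t,x_3).
\end{align*}
The right-hand side of \eqref{decomp} converges for all $(t,s)\in\R_+^2$, since $\widehat f\in L^1$. It is the extension we use.

\subsection{The terms with horizontal cancellation}
Put $M_*:=1$, $U^0_{j,a}:=U_{j,a}$, and $U^1_{j,a}:=M_a^{-1}2^j\partial_\rho U_{j,a}$. The circular mean commutes with differentiation of its center, and the cutoffs $\varphi(2^{-j}t)$ have bounded overlap. Lemma~\ref{lem-embed} in the variable $t$, with $M=M_a$, therefore gives
\[
[u_a(x,\cdot,\cdot)]_r^r\lesssim M_a\sum_{\alpha=0}^1\sum_j2^{-j}\int_\R\big[\cC[U^\alpha_{j,a}(\bar x;\cdot,\cdot)](t,x_3)\big]_r^r\,dt .
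\]
For fixed $\bar x$, we apply Proposition~\ref{prop-mixed} with $h_j=2^{-j/r}U^\alpha_{j,a}(\bar x;\cdot,\cdot)$. Integrating in $\bar x$, we get
\begin{equation}\label{reduced}
\|[u_a]_r\|_p\lesssim M_a^{1/r}\sum_{\alpha=0}^1\Big\|\Big(\sum_j2^{-j}\int|U^\alpha_{j,a}(\bar x;\rho,x_3)|^r\,d\rho\Big)^{1/r}\Big\|_{L^p(\R^3)} .
\end{equation}

If $a\in\Z$, Lemma~\ref{lem-freq} in the variable $\bar x$ yields
\[
\|[u_a]_r\|_p\lesssim M_a^{1/r}\sum_{\alpha=0}^1\|\kappa_a^\alpha(\rho|\bar D|)f\|_{L^p(\R^3;L^r(\frac{d\rho}\rho))}\lesssim2^{-\delta|a|}\|f\|_p,
\]
which is summable in $a$.

If $a=*$, the fundamental theorem of calculus and H\"older's inequality bound the right-hand side of \eqref{reduced} by a constant times
\[
\|\rho\partial_\rho e^{\rho^2\bar\Delta}f\|_{L^p(\R^3;L^r(\frac{d\rho}\rho))}.
\]
This is $O(\|f\|_p)$ for every $2\le r\le\infty$, by the Littlewood--Paley and Hardy--Littlewood inequalities.

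\subsection{The low-frequency term}
Let $v(x,t,s):=J_0(s|D_3|)e^{t^2\bar\Delta}f(x)$, and let $v^\flat(x,t,s):=v(x,2^j,s)$ for $2^j\le t<2^{j+1}$. By the definition of $\varphi$,
\[
u^{\mathrm{low}}(x,t,s)=\int v^\flat(x,yt,s)\,d\mu(y).
\]
A monotone substitution in one variable does not increase $[\,\cdot\,]_r$. Hence $[u^{\mathrm{low}}]_r\le[v]_r$. We write
\[
v=e^{t^2\bar\Delta}e^{s^2\partial_3^2}f+\sum_{b\in\Z}v_b,\qquad v_b:=e^{t^2\bar\Delta}\kappa_b^0(s|D_3|)f .
\]
The first term is controlled by Corollary~\ref{cor-heat} with $k=2$. This is the only place where two parameters vary across scales simultaneously.

For $v_b$, apply Lemma~\ref{lem-embed} in the variable $s$ with $M=M_b$. Then apply Corollary~\ref{cor-heat} in $\bar x$, with $k=1$, $p_1=r$, and $d\nu=ds/s$, followed by Lemma~\ref{lem-freq} with $n=1$. This gives
\[
\|[v_b]_r\|_p\lesssim M_b^{1/r}\sum_{\alpha=0}^1\|\kappa_b^\alpha(s|D_3|)f\|_{L^p(\R^3;L^r(\frac{ds}s))}\lesssim2^{-\delta|b|}\|f\|_p .
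\]
Summing in $b$ completes the proof of \eqref{main}. \qed

\section{Dyadic summation and \texorpdfstring{$L^p$--$L^q$}{Lp--Lq} bounds}\label{sec-dilates}

We now prove Theorem~\ref{thm-dilates}. Let $(1/p,1/q)\in\mathfrak P(r)$ and $\gamma:=3/p-3/q$. By monotonicity we may assume $r<\infty$. The definition of $\mathfrak P(r)$ gives $r>2$ and $2<p\le q<\infty$. Put
\[
\cB f:=\cA f-e^{t^2\Delta}f,\qquad f_n:=\varphi(2^{-n}|D|)f,\qquad \omega_n(y):=2^{-3n}(1+2^{-n}|y|)^{-4}.
\]
Let $P_\ell:=\tilde\varphi(2^{-\ell}|D|)$, where $\tilde\varphi\in C_c^\infty(\R_+)$ equals $1$ on the support of $\varphi$.

\subsection{Local estimates with decay}
Let $K_\ell(y)$ be the convolution kernel of $\chi_{\J_0}\cB P_\ell$, regarded as a function of $(t,s)$. The multiplier of $\cB$ is smooth and vanishes at the origin, and the tori with $(t,s)\in\J_0$ lie in $\{|y|\le3\}$. Since $[\chi_{\J_0}u]_r\lesssim\|u\|_{C^2(\J_0)}$, we have
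\begin{equation}\label{kernel}
[K_\ell(y)]_r\lesssim
\begin{cases}
2^\ell\omega_{-\ell}(y),&\ell\le0,\\
2^{-\ell}\omega_0(y),&\ell>0,\ |y|\ge10 .
\end{cases}
\end{equation}

\begin{lem}\label{lem-decay}
There is $\delta>0$ such that $\|[\chi_{\J_0}\cB P_\ell f]_r\|_q\lesssim2^{-\delta|\ell|}\|f\|_p$ for all $\ell\in\Z$.
\end{lem}

\begin{proof}
For $\ell\le0$, use \eqref{kernel} and Young's inequality. For $\ell>0$, the kernel of the heat term is $O(2^{-\ell}\omega_0)$ everywhere, so it suffices to consider $\cA$. The inequalities defining $\mathfrak P(r)$ are strict. Hence \cite[Theorem~1.4]{LLZZ}, \eqref{compare}, and Lemma~\ref{lem-basic} (c) give the estimate with $\delta=0$.

We next obtain decay when $p=q=r=8$. Let $\eta\in C_c^\infty(\{0<s<t\})$ equal $1$ on $\J_0$. By \cite[Theorem~1.3]{LL}, the operator $f\mapsto\eta\cA f$ maps $L^8(\R^3)$ to the Sobolev space $L^8_\beta(\R^5)$ for every $\beta<1/2$. Let $w_n$, $n\ge0$, be the inhomogeneous Littlewood--Paley pieces of $\eta\cA P_\ell f$ in the variables $(t,s)$. Taking $\beta=2/5$, we get $\|w_n\|_{L^8(\R^5)}\lesssim2^{-\frac25\max\{n,\ell\}}\|f\|_8$. Lemma~\ref{lem-embed} in both variables, with $M=2^n$, and Bernstein's inequality give $\|[\eta w_n]_8\|_8\lesssim2^{n/4}\|w_n\|_{L^8(\R^5)}$. Summing in $n$ gives the estimate with $\delta=3/20$.

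The set of admissible triples $(1/p,1/q,1/r)$ with $r<\infty$ is relatively open in $\{1/q\le1/p\}$. So each of them is a convex combination, with positive weights, of $(\frac18,\frac18,\frac18)$ and an admissible triple. A measurable choice of disjoint boxes at each $x$ turns our operator into a linear map from $L^p$ to $L^q(\ell^r)$. Interpolating these linear maps proves the lemma.
\end{proof}

\subsection{Summation over the scales}
The summation below serves the same purpose as the Calder\'on--Zygmund estimate of Pramanik, Rogers, and Seeger \cite{PRS}; see also \cite{BORSS}. We use a martingale inequality in place of that estimate.

\begin{proof}[Proof of Theorem~\ref{thm-dilates}]
Let $\J^{(j)}$ be $2^j\J_0$ with its upper right corner removed. These sets partition $\Gamma$, and on $\Gamma$ we have
\[
t^\gamma\cA f=t^\gamma e^{t^2\Delta}f+\sum_{\ell\in\Z}\sum_{j\in\Z}\chi_{\J^{(j)}}\,t^\gamma\cB f_{\ell-j}.
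\]
If $\gamma=0$, the first term is covered by Corollary~\ref{cor-heat}. If $\gamma>0$, its total variation in $t$ is dominated by the Riesz potential of $|f|$ of order $\gamma$, which maps $L^p$ to $L^q$.

Put $g_{j,\ell}:=2^{j\gamma}[\chi_{2^j\J_0}\cB f_{\ell-j}]_r$. On $[2^j,2^{j+1}]$, the function $2^{-j\gamma}t^\gamma$ is a superposition of characteristic functions of intervals, with bounded total mass. By Lemma~\ref{lem-basic}, it therefore suffices to prove
\begin{equation}\label{goal}
\Big\|\Big(\sum_jg_{j,\ell}^r\Big)^{1/r}\Big\|_q\lesssim(1+|\ell|)\,2^{-\delta|\ell|}\|f\|_p
\end{equation}
for some $\delta>0$. Lemma~\ref{lem-decay} and scaling give $\|g_{j,\ell}\|_q\lesssim2^{-\delta|\ell|}\|f_{\ell-j}\|_p$. Since $p\ge2$, it follows that
\begin{equation}\label{lp-sum}
\Big(\sum_j\|g_{j,\ell}\|_q^p\Big)^{1/p}\lesssim2^{-\delta|\ell|}\|f\|_p .
\end{equation}
If $r\ge p$, then \eqref{goal} follows from \eqref{lp-sum} and Minkowski's inequality.

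Assume $r<p$. We first note that, uniformly in $m\in\Z$,
\begin{equation}\label{dual}
\Big\|\sum_j2^{j\gamma r}\,\omega_j*|f_{m-j}|^r\Big\|_{q/r}\lesssim\Big\|\sum_n|f_n|^r\Big\|_{p/r}\lesssim\|f\|_p^r .
\end{equation}
The first inequality follows by duality, since the fractional maximal operator of order $\gamma r$ maps $L^{(q/r)'}$ to $L^{(p/r)'}$. The second is the Littlewood--Paley inequality.

If $\ell\le0$, then \eqref{kernel} gives $g_{j,\ell}^r\lesssim2^{\ell r}2^{(j-\ell)\gamma r}\omega_{j-\ell}*|f_{\ell-j}|^r$. Thus \eqref{goal} follows from \eqref{dual}.

Let $\ell>0$. We claim that, after decreasing $\delta$ if necessary,
\begin{equation}\label{local}
\omega_j*g_{j,\ell}^r\lesssim2^{-\delta\ell r}\,2^{j\gamma r}\,\omega_j*|f_{\ell-j}|^r .
\end{equation}
By scaling, take $j=0$ and write $\cB f_\ell=\cB P_\ell f_\ell$. To estimate $g_{0,\ell}$ in $L^r$ on a unit cube, split $f_\ell$ into the part within distance $10$ of the cube and the rest. For the first part use Lemma~\ref{lem-decay} with $p=q=r$, which is admissible because $r>2$. For the second use \eqref{kernel} and Jensen's inequality. Summing over the cubes with the weight $\omega_0$, and using $\omega_0*\omega_0\lesssim\omega_0$, we obtain \eqref{local}.

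Let $\mathcal E_n$ denote averaging over the dyadic cubes of side $2^n$, and set
\[
h_j:=\mathcal E_{j-\ell}\big(\omega_{j-\ell}*g_{j,\ell}^r\big).
\]
The function $\cB f_{\ell-j}$ has frequencies $O(2^{\ell-j})$ in $x$. So the reproducing formula and Jensen's inequality give $g_{j,\ell}^r\lesssim\omega_{j-\ell}*g_{j,\ell}^r\lesssim h_j$. We also have $\|h_j\|_{q/r}\lesssim\|g_{j,\ell}\|_q^r$ and $\mathcal E_jh_j\lesssim\omega_j*g_{j,\ell}^r$.

Let $j$ decrease through one residue class modulo $\ell$. Then $(h_j)$ is a nonnegative adapted sequence, and the conditional expectation of $h_j$ given the past is $\mathcal E_jh_j$. The Burkholder--Rosenthal inequality for such sequences \cite{Bur} states that, for $1\le\beta<\infty$,
\[
\Big\|\sum_jh_j\Big\|_\beta\lesssim\Big\|\sum_j\mathcal E_jh_j\Big\|_\beta+\Big(\sum_j\|h_j\|_\beta^\beta\Big)^{1/\beta}.
\]
Take $\beta=q/r$. The first term is $O(2^{-\delta\ell r}\|f\|_p^r)$ by \eqref{local} and \eqref{dual}. So is the second, by \eqref{lp-sum} and $q\ge p$. Summing over the $\ell$ residue classes gives \eqref{goal}.
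\end{proof}

\section{Necessary conditions}\label{sec-nec}

The following proposition completes the proof of Theorem~\ref{thm-global}.

\begin{prop}
Suppose that \eqref{main} holds. Then
\begin{enumerate}
\item[(a)] $p>2$ and $r>2$;
\item[(b)] $r>p/2$ if $r<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\eta\in C_c^\infty((-\frac12,\frac12))$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac14,\frac14]$.

(a) Let $f(x)=h(\bar x)\eta(x_3)$ with $h$ a Schwartz function. For $|x_3|\le1/8$, we have $\cA f(x,t,s)\to\cC_th(\bar x)$ as $s\to0$. Horizontal sequences are allowed in \eqref{def-V}. So $V_r(\cA f;\J)(x)$ dominates both the supremum and the $r$-variation of $\cC_th(\bar x)$ over $t\in[1,2]$. The local circular maximal operator is unbounded on $L^p(\R^2)$ for $p\le2$. By a theorem of Beltran, Carbery, Roncal, and Seeger \cite[Theorem~1.1]{BCRS}, the local $2$-variation of circular means is unbounded on $L^p(\R^2)$ for every $p\ge1$. This proves (a).

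(b) Suppose that $r<\infty$ and $r\le p/2$. We use a focusing example as in \cite{JSW}, spread over many scales so that it also excludes the endpoint. For large $N$, let
\[
f(y):=\eta(y_3)\sum_{n=1}^N(-1)^nn^{-1/r}\,\eta(|\bar y|-n).
\]
The summands have disjoint supports. Since $p/r\ge2$, for finite $p$ we have
\[
\|f\|_p^p\lesssim\sum_{n=1}^Nn^{1-p/r}\lesssim\log N,
\]
and $\|f\|_\infty\le1$.

Put $s_0:=c_0/8$, so that $(n,s_0)\in\J$ for all $n\ge1$. If $|x|\le1/8$, every point $y$ of the torus with center $x$ and radii $(n,s_0)$ satisfies $\big||\bar y|-n\big|\le1/4$ and $|y_3|\le1/4$. Hence $\cA f(x,n,s_0)=(-1)^nn^{-1/r}$ for $1\le n\le N$, and
\[
V_r(\cA f;\J)(x)\ge\Big(\sum_{n=1}^{N-1}\frac1n\Big)^{1/r}\gtrsim(\log N)^{1/r},\qquad |x|\le1/8 .
\]
Thus \eqref{main} would give $(\log N)^{1/r}\lesssim(\log N)^{1/p}$. This is impossible because $r<p$.
\end{proof}

\end{document}
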